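\documentclass[amssymb,nofootinbib]{revtex4-1}
\usepackage{amsmath,fancybox}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\result}[1]{\par\medskip\noindent\ovalbox{\parbox{.96\textwidth}{#1}}\par\medskip}

\begin{document}

\title{Particle motion near high-spin black holes beyond the near-horizon limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geodesics in the Near-Horizon Extreme Kerr (NHEK) geometry are known in closed form, but they describe a black hole only in the limit of zero temperature and zero distance from the horizon. We remove both limits, along with the assumption that the geodesic equation separates. For any analytic family of circular, stationary and axisymmetric black holes whose two rotating horizons merge, we construct a convergent canonical transformation that turns the exact motion into the near-horizon motion with renormalized rates. It exists in a neighborhood of the horizon that stays finite at extremality, and it applies to the geodesics of negative $\mathsf{SL}(2,\mathbb{R})$ Casimir, which connect the throat to the far region. These geodesics therefore possess an exact analytic Carter-like constant, even in the absence of a Killing tensor. We obtain their trajectories, an exact capture criterion, and the evolution of their conformal charges. In Kerr, the construction extends to positive Casimir. We show that it fails at zero Casimir already in Kerr, and that it can fail at positive Casimir once separability is lost.
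\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A black hole that is spun up to extremality grows a long throat with an $\mathsf{SL}(2,\mathbb{R})\times\mathsf{U}(1)$ isometry group \cite{BH}. The phenomenon is not peculiar to Kerr \cite{KLR}, and it has been used to derive gravitational and electromagnetic signatures of high spin \cite{PS,CFHL,GLS}. Such calculations begin with a geodesic of the limiting throat geometry. An actual black hole, however, has a nonzero temperature and a throat of finite length, and its metric may be deformed by its surroundings. It is therefore important to know how much of the limiting description is exact.

The limiting problem is well understood. Kapec and Lupsasca \cite{KL} solved the geodesic equation in NHEK and in its finite-temperature version, near-NHEK. They showed that the sign of the $\mathsf{SL}(2,\mathbb{R})$ Casimir $\C$ controls the radial motion: geodesics with $\C>0$ are confined to the throat, while those with $\C<0$ reach its boundary. The classification was completed in Refs.~\cite{CD,CLL}. Away from the limit, Kerr geodesics can be written in terms of elliptic functions \cite{FH,GL,CHM}, and next-to-leading near-extremal corrections have recently been worked out for light rays \cite{Chowdhury,GOS}. These results rest on the separability of the Kerr metric \cite{Carter}. A general rotating black hole has no such property, and chaotic light rays have been reported, for example, around a magnetized Kerr black hole \cite{WCJ}. One might then expect the Casimir to be conserved only approximately, with corrections that form at best an asymptotic series.

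In this paper, we prove that the corrections converge when $\C<0$. In a region of phase space whose size does not depend on the temperature, the exact geodesic flow is canonically equivalent to the near-horizon flow with four constant corrections: two rescalings of the time parameter and two uniform drifts. The region covers near-NHEK, all the intermediate NHEK bands, and a finite part of the far region. We use neither separability nor any field equation. The near-NHEK solution of Refs.~\cite{KL,CD} is the zeroth-order term. Our result is local to the horizon. We do not compute the optimal size of the region, and the motion farther out may well be chaotic.

The mechanism behind the convergence is due to Moser \cite{Moser56,Moser58} (see also Ref.~\cite{Giorgilli}), who showed that an analytic system with two degrees of freedom is integrable near a hyperbolic periodic orbit. His theorem applies near an unstable spherical orbit at fixed temperature, but it gives no control over the size of the neighborhood as that orbit sinks into the horizon. Our contribution is to formulate the problem in a Poisson algebra on which the dilation of the throat acts exactly, so that the temperature, the energy and the distance to the horizon can all be sent to zero together. Related work includes the study of perturbed Kerr photon shells by dynamical-systems methods \cite{Xue}, and the conformal symmetry found on the phase space of the photon ring \cite{HKLS}.

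The paper is organized as follows. In Sec.~\ref{sec:Setup}, we define the class of black holes and split their geodesic Hamiltonian into a throat term and a remainder. We eliminate the remainder in Sec.~\ref{sec:Normal}. We then describe the resulting trajectories in Sec.~\ref{sec:Motion}, specialize to Kerr in Sec.~\ref{sec:Kerr}, and exhibit the obstructions at $\C\ge0$ in Sec.~\ref{sec:Sharp}. Appendix~\ref{app:Group} extends the transformation to the temporal and azimuthal motion.

\section{Geodesics near a near-extremal horizon}
\label{sec:Setup}

In this section, we bring the geodesic equation into a form that remains regular at the horizon and in the extremal limit. We derive the Hamiltonian in Sec.~\ref{subsec:Hamiltonian}, and introduce variables adapted to the radial and polar motion in Secs.~\ref{subsec:Radial} and \ref{subsec:Polar}.

\subsection{The geodesic equation in Hamiltonian form}
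\label{subsec:Hamiltonian}

Consider a family of metrics, labeled by a deviation from extremality $\kappa$, of the form
\begin{align}
	\label{eq:Metric}
	ds^2=-\Delta f\,\ed t^2+G\left(\frac{\ed x^2}{\Delta}+\frac{\ed\theta^2}{b}\right)+h\left(\ed\phi+w\,\ed t\right)^2,\qquad
	\Delta=x^2-\kappa^2.
\end{align}
We write $q=\sqrt{G/f}$ and make three assumptions:
\begin{enumerate}
\item[(i)]
The functions $f,G,b,h>0$ and $w$ are real-analytic in $(x,\theta,\kappa)$ near $x=\kappa=0$, for $0<\theta<\pi$.
\item[(ii)]
For $\kappa\neq0$, both $w$ and $q$ are independent of $\theta$ on each of the surfaces $x=\pm\kappa$.
\item[(iii)]
$\partial_xw\neq0$ at $x=\kappa=0$.
\end{enumerate}
Assumption (ii) says that the outer and inner horizons have uniform angular velocity $-w$ and uniform surface gravity $|\kappa|/q$. Assumption (iii) says that the throat rotates.

The Kerr metric with $M=1$ belongs to this class, with $x=r-1$, $a=\sqrt{1-\kappa^2}$, $b=1$, and
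\begin{align}
	G=\Sigma=r^2+a^2\cos^2\theta,\qquad
	q^2=\left(r^2+a^2\right)^2-a^2\Delta\sin^2\theta,\qquad
	h=\frac{q^2\sin^2\theta}{\Sigma},\qquad
	w=-\frac{2ar}{q^2}.
\end{align}
So does the magnetized Kerr solution \cite{EW,GMP}, at least for a weak field. Magnetization multiplies $f$, $G$ and $1/h$ by a common analytic factor, and it replaces $w$ by another analytic function that is constant on each horizon.

By Weierstrass division,
\begin{align}
	q=q_0+q_1x+\Delta\tilde{q},\qquad
	qw=v_0+v_1x+\Delta\tilde{v},
\end{align}
with analytic quotients $\tilde{q},\tilde{v}$. The coefficients $q_i,v_i$ are analytic, and by (ii) they depend only on $\kappa$. For a particle of mass $\mu\ge0$ with $\omega=-p_t$ and $\ell=p_\phi$, it follows that
\begin{align}
	q\left(\omega+w\ell\right)=E+Lx+\Delta u,\qquad
	E=q_0\omega+v_0\ell,\qquad
	L=q_1\omega+v_1\ell,\qquad
	u=\tilde{q}\omega+\tilde{v}\ell.
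\end{align}
At $\kappa=0$, the map $(\omega,\ell)\mapsto(E,L)$ has determinant $q^2\partial_xw|_{x=0}\neq0$. We may therefore use $(E,L)$ as the conserved charges, and define coordinates $(T,\Phi)$ by $-\omega\,\ed t+\ell\,\ed\phi=-E\,\ed T+L\,\ed\Phi$. In Kerr, $E=2\omega-a\ell$ and $L=2\omega$, which are the combinations familiar from hidden conformal symmetry \cite{CMS}.

Geodesics parameterized by Mino time $\lambda$ (with $\ed\lambda$ equal to the affine parameter interval divided by $G$) are the zero-energy orbits of
\begin{subequations}
\label{eq:H}
\begin{align}
	H&=\frac{G}{2}\left(g^{\mu\nu}p_\mu p_\nu+\mu^2\right)=\frac{1}{2}\left(W-\C\right),\\
	\C&=\frac{(E+Lx)^2}{\Delta}-\Delta p_x^2-L^2,\\
	W&=bp_\theta^2+G\left(\frac{\ell^2}{h}+\mu^2\right)-L^2-2u(E+Lx)-\Delta u^2.
\end{align}
\end{subequations}
No approximation has been made. The function $\C$ is precisely the near-NHEK Casimir of Ref.~\cite{KL}, and it contains all the terms that are singular at the horizon. The function $W$ is analytic in $(x,\theta,p_\theta,E,L,\kappa)$. The near-horizon limit replaces $H$ by
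\begin{align}
	H_0=\frac{1}{2}\left(W_0-\C\right),\qquad
	W_0(\theta,p_\theta;L)=W\big|_{x=E=\kappa=0},
\end{align}
which generates the geodesics of the throat geometry. In Kerr, this geometry is near-NHEK, and
\begin{align}
	\label{eq:W0}
	W_0=p_\theta^2+\mu^2-\frac{3}{4}L^2+L^2\cot^2\theta-\left(\frac{L^2}{4}-\mu^2\right)\cos^2\theta.
\end{align}
In general, the $x$-dependence of $W$ couples the radial and polar motion, and $\C$ is not conserved.

\subsection{Radial motion}
\label{subsec:Radial}

In place of $p_x$, we use the radial velocity $\Pi=\Delta p_x=\ed x/\ed\lambda$. It obeys
\begin{align}
	\label{eq:Pi}
	\Pi^2=(E+Lx)^2-\left(\C+L^2\right)\Delta,\qquad
	\{x,\C\}=-2\Pi,\qquad
	\{\Pi,\C\}=-2(EL-\C x).
\end{align}
Suppose now that $\C<0$. A throat geodesic has $\C=W_0$, so Eq.~\eqref{eq:H} then requires $L\neq0$ and $\C+L^2>0$. We define
\begin{align}
	\label{eq:Xi}
	\nu=\sqrt{-\C},\qquad
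	\xi_\pm=\nu x+\frac{EL}{\nu}\pm\Pi,\qquad\text{so that}\qquad
	x=\frac{\xi_++\xi_-}{2\nu}-\frac{EL}{\nu^2}.
\end{align}
In these variables, Eq.~\eqref{eq:Pi} becomes
\begin{align}
	\label{eq:Surface}
	\xi_+\xi_-=D(\nu)\equiv\left(L^2-\nu^2\right)\left(\frac{E^2}{\nu^2}-\kappa^2\right),
\end{align}
together with the first of the two brackets
\begin{align}
	\label{eq:Brackets}
	\{\xi_\pm,\nu\}=\pm\xi_\pm,\qquad
	\{\xi_+,\xi_-\}=D'(\nu).
\end{align}
The second follows by taking the bracket of $\xi_+$ with Eq.~\eqref{eq:Surface}.

At fixed $(E,L,\kappa)$, the radial phase space is the surface \eqref{eq:Surface}, which becomes a singular cone when $E=\kappa=0$. To avoid this singularity, we regard $(\nu,\xi_+,\xi_-)$ as three independent variables. The brackets \eqref{eq:Brackets} still satisfy the Jacobi identity, and the function $\xi_+\xi_--D(\nu)$ commutes with everything. Every Hamiltonian flow therefore preserves the physical surface. The brackets are also invariant under the dilation
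\begin{align}
	\label{eq:Dilation}
	(\xi_\pm,E,\kappa)\to\delta\,(\xi_\pm,E,\kappa).
\end{align}
We assign degree one to these four variables and degree zero to all others, so that degrees add under the bracket. We measure their size by
\begin{align}
	\epsilon=\max\left(|E|,|\kappa|\right),\qquad
	\rho=\max\left(\epsilon,|\xi_+|,|\xi_-|\right).
\end{align}
On the physical surface, $\rho$ is comparable to $|x|+\epsilon$.

\subsection{Polar motion}
\label{subsec:Polar}

Fix a reference geodesic of the throat geometry, with charges $(L_0,\C_0)$. We call it \textit{regular} if its orbit in the $(\theta,p_\theta)$ plane is either a closed curve free of critical points of $W_0$, or a nondegenerate minimum of $W_0$. In NHEK, every geodesic with $L\neq0$ is regular. Indeed, the potential in Eq.~\eqref{eq:W0} diverges at the poles, and its derivative with respect to $\cos^2\theta$ is at least $\frac{3}{4}L^2+\mu^2$.

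Near a regular closed curve, there are analytic action-angle variables \cite{Arnold}, depending analytically on $L$, in which
\begin{align}
	W_0=F(I,L),\qquad
	\{\vartheta,I\}=1,\qquad
	\partial_IF>0.
\end{align}
We denote the action of the reference orbit by $I_0$. Near a nondegenerate minimum, $I_0=0$ and the same holds with the analytic coordinates $\zeta_\pm=\sqrt{I}e^{\pm i\vartheta}$ in place of $(I,\vartheta)$ \cite{Russmann}. This second case covers the equatorial geodesics of NHEK.

\section{Reduction to the throat geometry}
\label{sec:Normal}

We now construct a canonical transformation that removes the dependence of $H$ on $\xi_\pm$ and $\vartheta$. In Sec.~\ref{subsec:Divisors}, we show that the linearized problem has no small divisors. We iterate its solution in Sec.~\ref{subsec:Iteration}, using the standard quadratic scheme of Kolmogorov, and compute the leading terms in Sec.~\ref{subsec:Leading}. The outcome is stated in Sec.~\ref{subsec:Summary}.

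\subsection{Absence of small divisors}
\label{subsec:Divisors}

Fix a regular reference geodesic with $\C_0=-\nu_0^2<0$. Using Eq.~\eqref{eq:Xi} to eliminate $x$, we write
\begin{align}
	H=K_0+P_0,\qquad
	K_0=H_0=\frac{1}{2}\left(\nu^2+F\right),\qquad
	P_0=\frac{1}{2}\left(W-W_0\right).
\end{align}
Let $\mathcal{D}_s$ be the complex domain
\begin{align}
	|\nu-\nu_0|<s,\qquad
	|\xi_\pm|<s,\qquad
	|I-I_0|<s,\qquad
	|\operatorname{Im}\vartheta|<s,
\end{align}
with the parameters restricted to $|E|,|\kappa|,|L-L_0|<s_0$. If $I_0=0$, the last two conditions are replaced by $|\zeta_\pm|<s$. We always take $s_0/2\le s\le s_0$ for some small fixed $s_0<1$, and write $\|\cdot\|_s$ for the supremum on $\mathcal{D}_s$.

The remainder $P_0$ is analytic and vanishes at $\rho=0$. After the rescaling \eqref{eq:Dilation}, which changes neither $K_0$ nor the brackets, we therefore have
\begin{align}
	\label{eq:Small}
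	\|P_0\|_{s_0}\le c\,\delta.
\end{align}
Throughout, $c$ denotes a constant that depends on the family of metrics, on $\mu$, on the reference geodesic and on $s_0$, but not on $\delta$ or on the step of the iteration. We work with the rescaled variables until the end of Sec.~\ref{subsec:Iteration}.

The domain $\mathcal{D}_s$ is invariant under the torus action $\xi_\pm\to e^{\pm i\alpha}\xi_\pm$, $\vartheta\to\vartheta+\alpha'$. Any bounded holomorphic function $P$ thus decomposes into modes $P_{mn}$, which acquire the phase $e^{i(m\alpha+n\alpha')}$. These obey
\begin{align}
	\label{eq:Modes}
	\{P_{mn},\nu\}=mP_{mn},\qquad
	\{P_{mn},I\}=inP_{mn},\qquad
	\|P_{mn}\|_{s-\sigma}\le\|P\|_s\,e^{-\sigma(|m|+|n|)}.
\end{align}
The bound follows by shifting $\alpha$ and $\alpha'$ by $\pm i\sigma$ in the Fourier integral, which is allowed because $(s-\sigma)e^\sigma\le s$.

A torus-invariant holomorphic function $K$ depends only on $\nu$, $I$, $y=\xi_+\xi_-$ and the parameters. Since $y-D(\nu)$ commutes with everything,
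\begin{align}
	\{\,\cdot\,,K\}=\gamma\,\{\,\cdot\,,\nu\}+\Omega\,\{\,\cdot\,,I\},\qquad
	\gamma=\partial_\nu K+D'(\nu)\,\partial_yK,\qquad
	\Omega=\partial_IK.
\end{align}
For $K=K_0$, these rates are $\gamma=\nu$ and $\Omega=\partial_IF/2$. At the reference geodesic, they take real positive values $\nu_0$ and $\Omega_0$. Let $d=\min(\nu_0,\Omega_0)$, and choose $s_0$ so small that they stay within $d/4$ of these values on $\mathcal{D}_{s_0}$.

Now let $K$ be any invariant function for which
\begin{align}
	\label{eq:Close}
	\|\gamma-\nu_0\|_s\le\frac{d}{2},\qquad
	\|\Omega-\Omega_0\|_s\le\frac{d}{2}.
\end{align}
Then for every $(m,n)\neq(0,0)$,
\begin{align}
	\label{eq:Divisor}
	|m\gamma+in\Omega|\ge d\sqrt{m^2+n^2}-\frac{d}{2}\left(|m|+|n|\right)\ge\frac{d}{4}.
\end{align}
This is where the sign of $\C$ enters: the radial motion is exponential and the polar motion is oscillatory, so the two cannot resonate. It follows that
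\begin{align}
	\label{eq:Chi}
	\chi=\sum_{(m,n)\neq(0,0)}\frac{P_{mn}}{m\gamma+in\Omega}
	\qquad\text{obeys}\qquad
	\{\chi,K\}=P-P_{00},\qquad
	\|\chi\|_{s-\sigma}\le\frac{c\,\|P\|_s}{\sigma^2}.
\end{align}
This is the unique solution with vanishing torus average. By uniqueness, $\chi$ is real on real phase space whenever $K$ and $P$ are.

\subsection{Convergence of the iteration}
\label{subsec:Iteration}

Suppose that the Hamiltonian has the form $K+P$ on $\mathcal{D}_s$, where $K$ is invariant and obeys Eq.~\eqref{eq:Close}, and $\|P\|_s\le\eta$. Let $\psi^\tau$ be the flow of the function \eqref{eq:Chi}. By the Cauchy estimates, its vector field is bounded by $c\eta/\sigma^3$ on $\mathcal{D}_{s-2\sigma}$, and the derivative of this field is bounded by $c\eta/\sigma^4$ on $\mathcal{D}_{s-3\sigma}$. Provided that $c\eta/\sigma^4\le1$, the flow exists for $0\le\tau\le1$ and maps $\mathcal{D}_{s-4\sigma}$ into $\mathcal{D}_{s-3\sigma}$.

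Taylor's formula in $\tau$, combined with $\{K,\chi\}=P_{00}-P$, gives
\begin{align}
	\label{eq:Step}
	(K+P)\circ\psi^1=K'+P',\qquad
	K'=K+P_{00},\qquad
	P'=\int_0^1\left\{\tau P+(1-\tau)P_{00},\chi\right\}\circ\psi^\tau\,\ed\tau.
\end{align}
The first derivatives of $P$ and $P_{00}$ are at most $c\eta/\sigma$ on $\mathcal{D}_{s-\sigma}$. The same is true of the derivatives of $P_{00}$ with respect to $y$ and $I$, because $s^2-(s-\sigma)^2\ge s_0\sigma/2$. Hence, for a suitable $c$, the following bounds hold on $\mathcal{D}_{s-4\sigma}$:
\begin{align}
	\label{eq:Estimates}
	|P'|\le\frac{c\eta^2}{\sigma^4},\qquad
	|\gamma'-\gamma|+|\Omega'-\Omega|\le\frac{c\eta}{\sigma},\qquad
	|\psi^1-\mathrm{id}|+|\ed\psi^1-1|\le\frac{c\eta}{\sigma^4}.
\end{align}
Here $\gamma'$ and $\Omega'$ are the rates associated with $K'$.

We repeat this step, starting from $K_0+P_0$ and $\eta_0=\|P_0\|_{s_0}$, with
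\begin{align}
	\sigma_j=\frac{s_0}{2^{j+4}},\qquad
	s_{j+1}=s_j-4\sigma_j,\qquad
	\eta_{j+1}=\frac{c\eta_j^2}{\sigma_j^4}.
\end{align}
The radii $s_j$ decrease to $s_0/2$. The numbers $z_j=16c\eta_j/\sigma_j^4$ obey $z_{j+1}=z_j^2$, and $z_0=\Ord(\delta)$ by Eq.~\eqref{eq:Small}. We now fix $\delta$ so small that $\sum_jz_j<\min(1,d/4)$. Then the smallness condition holds at every step. Moreover, the total change in the rates is less than $d/4$, so Eq.~\eqref{eq:Close} is never violated. The iteration can thus be continued indefinitely.

Write $\psi_j$ for the time-one map of the $j$th step. By Eq.~\eqref{eq:Estimates}, the derivative of $\Psi_j=\psi_0\circ\cdots\circ\psi_j$ is bounded by $\prod_j(1+z_j)$ on the convex domain $\mathcal{D}_{s_{j+1}}$ (with $\vartheta$ unwrapped). Therefore $|\Psi_{j+1}-\Psi_j|\le cz_{j+1}$, and $\Psi_j$ converges uniformly on $\mathcal{D}_{s_0/2}$ to a holomorphic map $\Psi$. Likewise, $K_j$ converges to an invariant function $K$, while $P_j\to0$. We conclude that
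\begin{align}
	\label{eq:Conjugacy}
	H\circ\Psi=K.
\end{align}
The map $\Psi$ is real, and it preserves the brackets, the parameters, and the physical surface \eqref{eq:Surface}. It differs from the identity by $\Ord(\delta)$, as does its derivative, so for small $\delta$ it has an analytic inverse on $\mathcal{D}_{s_0/4}$. On the physical surface, we set $y=D(\nu)$ and obtain a function $K(\nu,I;E,L,\kappa)$.

So far, we have ignored $T$ and $\Phi$. In App.~\ref{app:Group}, we show that the flows of the same generators converge on the full eight-dimensional phase space, including across the horizon. The limit, also denoted $\Psi$, is canonical and commutes with translations of $T$ and $\Phi$.

Finally, we undo the rescaling. The domain then contains all points with $\rho$ below a fixed multiple of $\delta$. Since $\kappa$ was one of the variables of the construction, this bound does not depend on the temperature.

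\subsection{The dressed Casimir}
\label{subsec:Leading}

For any phase-space function $A$, we define its dressed version $\hat{A}=A\circ\Psi^{-1}$. Then $\hat{E}=E$, $\hat{L}=L$, and $H=K(\hat\nu,\hat{I};E,L,\kappa)$.

Because degrees add under the bracket, Eq.~\eqref{eq:Step} shows that $P_j$ and $\chi_j$ begin at degree $2^j$. Each Taylor coefficient of $\Psi$ and $K$ is thus determined after finitely many steps. In particular,
\begin{align}
	\label{eq:NearIdentity}
	\hat\nu=\nu+\Ord(\rho),\qquad
	\hat{I}=I+\Ord(\rho),\qquad
	\hat\xi_\pm=\xi_\pm+\Ord\left(\rho^2\right),\qquad
	\hat{x}=x+\Ord\left(\rho^2\right).
\end{align}
Let $W_x$, $W_E$ and $W_\kappa$ be the derivatives of $W$ at $x=E=\kappa=0$, and let $\langle\cdot\rangle$ denote the average over $\vartheta$. The torus average of $x$ is $-EL/\nu^2$, so
\begin{align}
	\label{eq:K}
	K=\frac{1}{2}\left(\nu^2+F\right)+\frac{1}{2}\left\langle EW_E+\kappa W_\kappa-\frac{EL}{\nu^2}W_x\right\rangle+\Ord\left(\epsilon^2\right).
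\end{align}
At degree one, the $\xi$-dependent part of $\chi_0$ is $\xi_+g_++\xi_-g_-$, where
\begin{align}
	\left(\pm\nu+\Omega\partial_\vartheta\right)g_\pm=\frac{W_x}{4\nu}
	\qquad\Longrightarrow\qquad
	g_\pm=\pm\frac{1}{4\nu}\int_0^\infty e^{-\nu\lambda'}W_x(\vartheta\mp\Omega\lambda')\,\ed\lambda'.
\end{align}
Since $\hat\C=\C-\{\C,\chi_0\}+\Ord(\rho^2)$, we find that
\begin{align}
	\label{eq:Chat}
	\hat\C=\C-\frac{1}{2}\int_0^\infty e^{-\nu\lambda'}\left[\xi_+W_x(\vartheta-\Omega\lambda')+\xi_-W_x(\vartheta+\Omega\lambda')\right]\ed\lambda'+\Ord\left(\rho^2\right).
\end{align}
As a check, the derivative of the correction along a throat geodesic is $-\Pi W_x$. This cancels the leading term of the exact relation
\begin{align}
	\label{eq:Cdot}
	\frac{\ed\C}{\ed\lambda}=\Pi\,\partial_xW.
\end{align}
In general, $\hat\C$ depends on the entire polar orbit and need not be polynomial in the momenta. Its existence therefore does not require a Killing tensor.

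\subsection{Summary of results}
\label{subsec:Summary}

We have proved the following statement.

\result{Let the metrics \eqref{eq:Metric} obey (i)--(iii). Fix $\mu\ge0$ and a regular throat geodesic with $\C_0<0$. Then there is a number $\delta_\star>0$, independent of $\kappa$, with the following property. For every $0\le\kappa<\delta_\star$, on the future-directed part of phase space where
\begin{align*}
	|x|<\delta_\star,\qquad
	|E|<\delta_\star,\qquad
	|L-L_0|,\ |\C-\C_0|,\ |I-I_0|<\delta_\star,
\end{align*}
there is a real-analytic canonical transformation to dressed variables, commuting with time translations and rotations, such that exactly
\begin{align*}
	H=K\big(\hat\nu,\hat{I};E,L,\kappa\big).
\end{align*}
The quantities $E$, $L$, $\hat\C=-\hat\nu^2$ and $\hat{I}$ are four commuting constants of motion, independent on a dense open set. The functions $\hat\C$ and $\hat{I}$ are convergent power series in $(x,\Pi,E,\kappa)$, and $K$ is a convergent power series in $(E,\kappa)$. The leading terms of $K$ and $\hat\C$ are given in Eqs.~\eqref{eq:K} and \eqref{eq:Chat}.}

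The generators \eqref{eq:Chi} are defined without reference to $s_0$, $\delta$, or the choice of reference geodesic. Transformations built around nearby reference geodesics therefore agree where they overlap. As a result, a single transformation and a single $\delta_\star$ serve for any compact set of regular polar orbits with $\C<0$.

\section{Motion in the throat}
\label{sec:Motion}

We now use the dressed variables to solve the geodesic equation (Sec.~\ref{subsec:Explicit}), to determine the fate of an incoming particle (Sec.~\ref{subsec:Qualitative}), and to describe what remains of the conformal symmetry (Sec.~\ref{subsec:Conformal}).

\subsection{Explicit solution of the geodesic equation}
\label{subsec:Explicit}

Since $\partial_IF\neq0$, we may write $K=\mathcal{K}(\hat\C,\hat{W}_0,E,L,\kappa)$. Its first four arguments commute, so its flow is the product of their flows, each run at a constant rate. We define
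\begin{align}
	\alpha_r=-2\frac{\partial\mathcal{K}}{\partial\hat\C}=\frac{\gamma}{\hat\nu},\qquad
	\alpha_\theta=2\frac{\partial\mathcal{K}}{\partial\hat{W}_0}=\frac{2\Omega}{\partial_IF},\qquad
	\mathcal{K}_E=\frac{\partial\mathcal{K}}{\partial E},\qquad
	\mathcal{K}_L=\frac{\partial\mathcal{K}}{\partial L}.
\end{align}
By Eq.~\eqref{eq:K}, $\alpha_r$ and $\alpha_\theta$ equal $1+\Ord(\epsilon)$, while $\mathcal{K}_L=\Ord(\epsilon)$. The mass-shell condition $\mathcal{K}=0$ fixes $\hat\C=\hat{W}_0+\Ord(\epsilon)$ as an analytic function of the other constants. With $\hat\Delta=\hat{x}^2-\kappa^2$, Hamilton's equations integrate to

\result{\vspace{-8pt}
\begin{subequations}
\label{eq:Solution}
\begin{align}
	\hat{x}&=\frac{\hat\xi_+(0)e^{\gamma\lambda}+\hat\xi_-(0)e^{-\gamma\lambda}}{2\hat\nu}-\frac{EL}{\hat\nu^2},\qquad
	\hat\vartheta=\hat\vartheta(0)+\Omega\lambda,\\
	\hat{T}&=\hat{T}(0)+\alpha_r\int_0^\lambda\frac{E+L\hat{x}}{\hat\Delta}\,\ed\lambda'-\mathcal{K}_E\lambda,\\
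	\hat\Phi&=\hat\Phi(0)+\alpha_r\int_0^\lambda\left[L-\frac{\hat{x}(E+L\hat{x})}{\hat\Delta}\right]\ed\lambda'+\frac{\alpha_\theta}{2}\int_0^\lambda\widehat{\partial_LW_0}\,\ed\lambda'+\mathcal{K}_L\lambda.
\end{align}
\end{subequations}}

The exact geodesic is the image of this curve under $\Psi$. Because $\alpha_r\,\ed\lambda=\ed\hat{x}/\hat\Pi$, the radial integrals are the elementary near-NHEK integrals of Ref.~\cite{KL}, evaluated at $\C=\hat\C$. When the throat is NHEK, the polar integral is also the one computed there. The coordinates $(\hat{T},\hat\Phi)$ are singular at $\hat{x}=\kappa$, where the solution is continued using the group variables of App.~\ref{app:Group}.

The drift $\mathcal{K}_E\lambda$ is small in throat units, in which time is measured by $\rho T$. Under the dilation onto the horizon, it disappears together with the other corrections, and Eq.~\eqref{eq:Solution} reduces to the known solution. Note that the construction contains no secular terms. If the series for $\Psi$ is truncated, its error remains uniformly small however long the particle stays in the throat, since all the growth is carried by the exact rates.

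\subsection{Qualitative description of geodesic motion}
\label{subsec:Qualitative}

Take $L>0$, and consider a particle that moves inward from a radius $\epsilon\ll x<\delta_\star$. Then $\hat\xi_->0$, and the sign of $\hat\xi_+$ is that of $D(\hat\nu)$. Recall that $L/\hat\nu>1$ uniformly, and that $x=\hat{x}+\Ord(\hat{x}^2+\epsilon^2)$ by Eq.~\eqref{eq:NearIdentity}. After reducing $\delta_\star$ if necessary, there are three cases:
\begin{enumerate}
\item
\underline{$E<-\kappa\hat\nu$:} Here $D>0$, so $\hat\xi_+>0$ and $\hat{x}\ge|E|L/\hat\nu^2\ge\kappa L/\hat\nu$. In particular, $\epsilon=\Ord(\hat{x})$, so $x=\hat{x}[1+\Ord(\hat{x})]>\kappa$ throughout. The particle bounces and leaves the throat as $\hat\xi_+$ grows.
\item
\underline{$E=-\kappa\hat\nu$:} Here $\hat\xi_+=0$. For $\kappa>0$, the particle approaches the invariant set $\hat\xi_\pm=0$, which lies outside the horizon at $\hat{x}=\kappa L/\hat\nu$. For $\kappa=0$, it approaches the horizon asymptotically.
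\item
\underline{$E>-\kappa\hat\nu$:} If $|E|<\kappa\hat\nu$, then $\hat\xi_+<0$ and $\hat{x}$ passes through zero, where $x=\Ord(\kappa^2)<\kappa$. Otherwise, $E\ge\kappa\hat\nu$ with $E>0$, and
\begin{align}
	\inf\hat{x}=\frac{\sqrt{D}}{\hat\nu}-\frac{EL}{\hat\nu^2}\le-\frac{E}{\hat\nu^2}\left(L-\sqrt{L^2-\hat\nu^2}\right).
\end{align}
This is negative and of order $\epsilon$, so $x$ also becomes negative. In either case, the particle crosses the horizon.
\end{enumerate}
The orbits with $\hat\xi_\pm=0$ generalize the unstable spherical orbits of Kerr, although their radius $x$ need not be constant. Along them, Eq.~\eqref{eq:Solution} gives $\ed\hat{T}/\ed\lambda=\gamma/\kappa-\mathcal{K}_E$. The difference $T-\hat{T}$ is bounded on such an orbit, because $\Psi$ commutes with the translations and the reduced orbit is compact. Since nearby orbits separate as $e^{\gamma\lambda}$, we can read off the instability rate. In summary:

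\result{An incoming particle with $L>0$ is reflected if $E<-\kappa\sqrt{-\hat\C}$ and captured if $E>-\kappa\sqrt{-\hat\C}$. For $\kappa>0$, the particles at the threshold approach an analytic family of unstable orbits, whose Lyapunov exponent with respect to $T$ is exactly
\begin{align*}
	\gamma_T=\frac{\kappa}{1-\kappa\mathcal{K}_E/\gamma}.
\end{align*}}

This is the near-NHEK criterion of Refs.~\cite{KL,CD}, with the Casimir replaced by its dressed version. Within our region of phase space, the boundary between capture and reflection on a given passage through the throat is thus an analytic hypersurface, and never a fractal.

\subsection{Action of the conformal group}
\label{subsec:Conformal}

The three $\mathsf{SL}(2,\mathbb{R})$ charges of the throat form a traceless matrix $\mathcal{J}$ with $\det\mathcal{J}=\C$. The energy is the component $E=-\frac{1}{2}\operatorname{tr}(N_0\mathcal{J})$, where $N_0/2$ is the constant matrix that generates $\partial_T$ (see App.~\ref{app:Group}). Because $\Psi$ is canonical, the dressed charges $\hat{\mathcal{J}}$ obey the $\mathsf{SL}(2,\mathbb{R})$ algebra exactly, and they commute with $\hat\C$, $\hat{W}_0$ and $L$. Only the dependence of $\mathcal{K}$ on $E$ can then affect them:
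\begin{align}
	\hat{\mathcal{J}}(\lambda)=e^{-\mathcal{K}_E\lambda N_0/2}\,\hat{\mathcal{J}}(0)\,e^{\mathcal{K}_E\lambda N_0/2}.
\end{align}
To all orders, the breaking of conformal symmetry therefore amounts to a uniform precession of the charges about the generator of time translations.

\section{Geodesics in Kerr}
\label{sec:Kerr}

In Kerr, the construction applies more widely and the dressed Casimir can be given explicitly. In terms of the Carter constant $k=p_\theta^2+a^2\mu^2\cos^2\theta+(\ell\csc\theta-a\omega\sin\theta)^2$, the identity $\omega(r^2+a^2)-a\ell=E+Lx+\omega\Delta$ gives
\begin{align}
	W=\C_\star+W_1x+W_2x^2,\qquad
	\C_\star=k-L^2+\mu^2-LE+\frac{L^2\kappa^2}{4},\qquad
	W_1=2\mu^2-L^2,\qquad
	W_2=\mu^2-\frac{L^2}{4}.
\end{align}
Thus $P_0$ is the sum of a radial and a polar function, and each step \eqref{eq:Step} preserves this splitting. Only the modes $(m,0)$ and $(0,n)$ ever appear. Their divisors are bounded below by $d/2$, with $d=\min(|\nu_0|,\Omega_0)$, even if $\nu_0$ is imaginary. In that case, real phase space is the fixed set of $(\nu,\xi_\pm)\to(-\bar\nu,-\bar\xi_\mp)$, and the generators are again real by uniqueness. The rest of the argument is unchanged, and we conclude:

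\result{In Kerr, the statement of Sec.~\ref{subsec:Summary} and the solution \eqref{eq:Solution} hold for every reference geodesic with $L_0\neq0$ and $\C_0\neq0$.}

To compute $\hat\nu$, consider the complex circle $\hat\xi_+\to e^{i\alpha}\hat\xi_+$ with $|\hat\xi_+|\gg\epsilon$. On this circle, $\oint\hat{p}_x\,\ed\hat{x}=2\pi i\hat\nu$, by the residue of $\hat\Pi/\hat\Delta\sim\hat\nu/\hat{x}$ at infinity. Near the circle, $(x,p_x)$ are holomorphic canonical coordinates, so the Hamiltonian flows that make up $\Psi$ preserve this integral. Hence
\begin{align}
	\hat\nu=\frac{1}{2\pi i}\oint\frac{\sqrt{(E+Lx)^2-\left(L^2+\C_\star+W_1x+W_2x^2\right)\Delta}}{\Delta}\,\ed x,
\end{align}
where the contour encloses both horizons and the two turning points of size $\Ord(\epsilon)$. This period is a geodesic analogue of the renormalized angular momentum of black hole perturbation theory \cite{MST}.

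Set $\nu_\star^2=-\C_\star$ and $V=\nu_\star^2-W_1x-W_2x^2$. Expanding the integrand at fixed $\nu_\star$ gives
\begin{align}
	p_x=\frac{\sqrt{V}}{x}+\frac{EL}{x^2\sqrt{V}}+\frac{E^2+\kappa^2\left(L^2+V\right)}{2x^3\sqrt{V}}-\frac{E^2L^2}{2x^3V^{3/2}}+\Ord\left(\epsilon^3\right),
\end{align}
and the residue at $x=0$ is

\result{\vspace{-8pt}
\begin{align}
	\label{eq:KerrNu}
	\hat\nu&=\nu_\star+\frac{ELW_1}{2\nu_\star^3}+\frac{\left(E^2+\kappa^2L^2\right)\left(4W_2\nu_\star^2+3W_1^2\right)}{16\nu_\star^5}\notag\\
	&\quad-\frac{\kappa^2\left(4W_2\nu_\star^2+W_1^2\right)}{16\nu_\star^3}-\frac{3E^2L^2\left(4W_2\nu_\star^2+5W_1^2\right)}{16\nu_\star^7}+\Ord\left(\epsilon^3\right).
\end{align}}

As a check, consider equatorial light rays with $\omega=1$, for which $L=2$, $W_1=-4$, $W_2=-1$ and $k=(\ell-a)^2$. The prograde photon orbit has $\ell=-a+6\cos[\frac{1}{3}\arccos(-a)]$ \cite{Chandra}, so
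\begin{align}
	E=-\sqrt{3}\,\kappa+\frac{2}{3}\kappa^2+\frac{19\sqrt{3}}{54}\kappa^3+\Ord\left(\kappa^4\right),\qquad
	\nu_\star=\sqrt{3}-2\kappa-\frac{25\sqrt{3}}{18}\kappa^2+\Ord\left(\kappa^3\right).
\end{align}
Equation~\eqref{eq:KerrNu} then yields $\hat\nu=\sqrt{3}-\frac{2}{3}\kappa-\frac{19\sqrt{3}}{54}\kappa^2+\Ord(\kappa^3)$, in agreement with the threshold $E=-\kappa\hat\nu$.

\section{Obstructions at nonnegative Casimir}
\label{sec:Sharp}

It remains to explain the conditions imposed on $\C$. We show that the reduction is impossible at $\C=0$ even in Kerr, and that it can be impossible at $\C>0$ for a non-separable metric.

\subsection{Vanishing Casimir}

Consider the equatorial NHEK geodesics with $L_0=2\mu/\sqrt{3}>0$, which have $\C_0=0$. Suppose that, in a temperature-independent neighborhood, the Kerr Hamiltonian could be transformed to a function $\mathcal{K}(\C,W_0,E,L,\kappa)$ with $\partial_\C\mathcal{K}\neq0$. By Eq.~\eqref{eq:Pi}, any equilibrium of its reduced flow would have $\Pi=0$ and $EL=\C x$, and therefore
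\begin{align}
	\C x^2=-L^2\kappa^2.
\end{align}
For $\kappa>0$, this forces $\C<0$. The equilibrium would then have real radial eigenvalues $\pm2\sqrt{-\C}\,\partial_\C\mathcal{K}$, so it would be unstable.

However, the innermost stable circular orbit of Kerr lies at $x\approx2^{1/3}\kappa^{2/3}$ \cite{BPT}. The prograde circular orbits at $x=2\kappa^{2/3}$ are thus stable for small $\kappa$. As $\kappa\to0$, they have $\omega\to\mu/\sqrt{3}$ and $\ell\to2\mu/\sqrt{3}$, so that $(x,\Pi,E,\C)\to0$ and $L\to L_0$. They eventually enter any such neighborhood, which is a contradiction.

\subsection{Positive Casimir}

Consider massive particles in the metric
\begin{align}
	ds^2=\left(1+\frac{x\cos^2\theta}{\Sigma}\right)ds^2_\mathrm{Kerr}.
\end{align}
It obeys (i)--(iii), its throat is NHEK, and it has $W_x=2\mu^2-L^2+\mu^2\cos^2\theta$. For $\C>0$, the radial motion in the throat is harmonic with frequency $\sqrt{\C}$, and it can resonate with the polar motion. At $L=0$, Eq.~\eqref{eq:W0} describes a pendulum, for which $\sqrt{\C}/\Omega$ goes from $1$ to $\infty$ as $\C$ goes from $\mu^2$ to $2\mu^2$. By continuity, there are regular geodesics with small $L\neq0$ and $\sqrt{\C}=2\Omega$.

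Suppose that there were an analytic constant of motion $\C+\C_1+\Ord(\rho^2)$ near such a geodesic, with $\C_1$ linear in $(x,\Pi,E,\kappa)$. Dilating onto the horizon and using Eq.~\eqref{eq:Cdot}, we would find that $\ed\C_1/\ed\lambda=-\Pi W_x$ along the exterior part of each resonant throat geodesic. By analyticity, this relation would hold for all $\lambda$. Since $(x,\Pi,\theta,p_\theta)$ is periodic at resonance, it would follow that
\begin{align}
	\int_0^{2\pi/\Omega}\Pi\cos^2\theta\,\ed\lambda=0.
\end{align}
Now, $\Pi$ is a sinusoid of frequency $2\Omega$, whose phase relative to the polar motion can be chosen freely. If $\lambda$ is measured from a polar turning point, then $\cos^2\theta$ is even, has period $\pi/\Omega$, and decreases strictly over the first half of this period. Its Fourier coefficient at frequency $2\Omega$ is therefore nonzero, which is a contradiction. Hence no dressed Casimir exists near these geodesics.

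This obstruction is mild in practice. A geodesic with $\C>0$ remains at $x=\Ord(\epsilon)$ and reaches the horizon within a bounded Mino time, so ordinary perturbation theory in $\epsilon$ suffices for the exterior part of its reduced trajectory. It is the geodesics with $\C<0$ that spend an unbounded Mino time in the throat and require the resummation of Sec.~\ref{sec:Normal}.

\appendix

\section{The throat as a group manifold}
\label{app:Group}

In this appendix, we extend $\Psi$ to the full phase space. We unwrap the angle $\phi$. Everything below commutes with $\partial_T$ and $\partial_\Phi$, so it descends to the periodic identification.

Let $\mathsf{s}_3=\operatorname{diag}(1,-1)$, and let $\mathsf{s}_\pm$ be the $2\times2$ raising and lowering matrices. For $x>\kappa$, we define an element of the universal cover $\mathcal{G}$ of $\mathsf{SL}(2,\mathbb{R})$ by
\begin{align}
	\mathsf{g}=e^{TN_0/2}\,e^{-\frac{1}{2}(\mathsf{s}_++\mathsf{s}_-)\log\left(x+\sqrt{\Delta}\right)}\,e^{\Phi\mathsf{s}_3/2},\qquad
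	N_0=\frac{1+\kappa^2}{2}\mathsf{s}_3-\frac{1-\kappa^2}{2}\left(\mathsf{s}_+-\mathsf{s}_-\right).
\end{align}
Direct differentiation gives
\begin{subequations}
\begin{gather}
	N\equiv\mathsf{g}^{-1}N_0\mathsf{g}=x\mathsf{s}_3+N_+\mathsf{s}_++N_-\mathsf{s}_-,\qquad
	N_\pm=\mp\sqrt{\Delta}\,e^{\mp\Phi},\\
	2\mathsf{g}^{-1}\ed\mathsf{g}=\mathsf{e}_3\mathsf{s}_3+\mathsf{e}_+\mathsf{s}_++\mathsf{e}_-\mathsf{s}_-,\qquad
	\mathsf{e}_3=\ed\Phi+x\,\ed T,\qquad
	\mathsf{e}_\pm=\mp e^{\mp\Phi}\left(\sqrt{\Delta}\,\ed T\pm\frac{\ed x}{\sqrt{\Delta}}\right).
\end{gather}
\end{subequations}
This is the near-NHEK frame, so $(T,x,\Phi)$ cover the corresponding patch of $\mathcal{G}$. Writing $-E\,\ed T+p_x\,\ed x+L\,\ed\Phi=L\mathsf{e}_3+J_+\mathsf{e}_++J_-\mathsf{e}_-$, we find that
\begin{align}
	J_\pm=\pm\frac{e^{\pm\Phi}}{2\sqrt{\Delta}}\left(E+Lx\mp\Pi\right),
\end{align}
and therefore
\begin{align}
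	\label{eq:Polynomial}
	\Pi=N_+J_+-N_-J_-,\qquad
	E=-Lx-N_+J_+-N_-J_-,\qquad
	\C=-L^2-4J_+J_-.
\end{align}
These expressions are polynomial, so they extend $H$ analytically through the horizons to the part of $T^*\mathcal{G}$ where $x$ and $E$ are small. The conformal charges are $\mathcal{J}=\mathsf{g}\left(L\mathsf{s}_3+2J_-\mathsf{s}_++2J_+\mathsf{s}_-\right)\mathsf{g}^{-1}$. The system has the structure of a heavy top \cite{MR}, with $N_0$ as the direction of gravity and the throat geodesics as the free top. The vector $N_0$ is the counterpart of the one that specifies the dilaton in nearly-AdS$_2$ gravity \cite{MSY}.

Since $\C+L^2>0$, future-directed momenta near the horizon lie in the component $J_+>0>J_-$. There, we can write
\begin{align}
	\label{eq:Beta}
	J_\pm=\pm\frac{1}{2}\sqrt{\C+L^2}\,e^{\pm\beta},\qquad
	N_\pm=\mp\frac{E+Lx\mp\Pi}{\sqrt{\C+L^2}}\,e^{\mp\beta},\qquad
	\tilde{\mathsf{g}}=\mathsf{g}\,e^{-\beta\mathsf{s}_3/2}.
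\end{align}
A point of phase space is determined by $(\tilde{\mathsf{g}},\beta)$ together with the reduced variables of Sec.~\ref{sec:Setup}. The rescaling \eqref{eq:Dilation} simply replaces $N_0$ by $N_0/\delta$.

Now let $\chi$ be a function of the reduced variables, regarded through Eq.~\eqref{eq:Polynomial} as a function of $(N,J_\pm,L,\theta,p_\theta)$. Its flow on $T^*\mathcal{G}$ obeys the heavy-top equations \cite{MR}. These state that
\begin{align}
	2\mathsf{g}^{-1}\frac{\ed\mathsf{g}}{\ed\tau}=\mathsf{s}_3\frac{\partial\chi}{\partial L}+\mathsf{s}_+\frac{\partial\chi}{\partial J_+}+\mathsf{s}_-\frac{\partial\chi}{\partial J_-},
\end{align}
and that $\ed J_\pm/\ed\tau$ is a sum of terms of the form $J\,\partial\chi/\partial J$ and $N\,\partial\chi/\partial N$, where $J$ stands for $(J_\pm,L)$. A translation of $\Phi$ shifts $\beta$, but leaves $\tilde{\mathsf{g}}$ and the reduced variables fixed. All factors of $e^{\pm\beta}$ must therefore cancel from $\ed\beta/\ed\tau$ and $\tilde{\mathsf{g}}^{-1}\ed\tilde{\mathsf{g}}/\ed\tau$. By Eq.~\eqref{eq:Beta}, these two quantities are linear in the first derivatives of $\chi$, with bounded analytic coefficients that depend only on the reduced variables.

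The flow of $\chi_j$ is thus obtained from its reduced flow by one quadrature and one linear matrix equation, so it exists whenever the reduced flow does. After halving the range of $E$ and $L$, the Cauchy estimates bound all first derivatives of $\chi_j$ by $cz_j$. The time-one map then acts as
\begin{align}
	\beta\to\beta+\beta_j,\qquad
	\tilde{\mathsf{g}}\to\tilde{\mathsf{g}}\,\mathsf{u}_j,\qquad
	|\beta_j|+|\mathsf{u}_j-1|\le cz_j,
\end{align}
where $\beta_j$ and $\mathsf{u}_j$ are holomorphic functions of the reduced variables. Since $\sum_jz_j$ converges and the reduced maps converge, the sums and products that arise on composing these maps converge uniformly. The limit is analytic, canonical, and commutes with $\partial_T$ and $\partial_\Phi$, because each factor has these properties. It satisfies Eq.~\eqref{eq:Conjugacy}, since $H$ and $K$ depend only on the reduced variables.

\end{document}
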